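\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}

\title[Maximal restriction from a pointwise inequality]{Maximal restriction from a pointwise inequality\\ and Lebesgue points of Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Stein's restriction problem has long been settled for curves in the plane, by Fefferman and Stein \cite{Fe}, Zygmund \cite{Z}, Carleson and Sj\"olin \cite{CS} and Sj\"olin \cite{Sj}. M\"uller, Ricci and Wright \cite{MRW} showed that the restriction of $\widehat f$ to such a curve can also be recovered pointwise, from averages of $\widehat f$. This note gives a short and elementary proof of their theorem.

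\smallskip

We write $\widehat f(x)=\int f(\xi)e^{-ix\cdot\xi}\,d\xi$. A restriction inequality for a positive Borel measure $\mu$ on $\bR^n$ is a bound
\begin{equation}\label{restriction}
\|\widehat f\,\|_{L^q(\mu)}\le A\|f\|_{L^p(\bR^n)}\ ,\qquad f\in\cS(\bR^n)\ .
\end{equation}
When it holds, $f\mapsto\widehat f$ extends by continuity to an operator $\cR:L^p(\bR^n)\to L^q(\mu)$.

For curves, $\cR$ is provided by \emph{Sj\"olin's theorem} \cite{Sj}: if $\ph$ is a convex $C^2$ function on an interval and $\mu$ is the affine arclength measure $\ph''(t)^{1/3}dt$ on its graph, then \eqref{restriction} holds for $1\le p<\frac43$ and $q=p'/3$, with $A$ depending only on $p$. Applied to small arcs, this defines $\cR f$ almost everywhere on the part of any $C^2$ curve where the curvature is nonzero.

\begin{theorem}\label{lebesgue}
Suppose that $f\in L^p(\bR^2)$, with $1\le p<\frac43$, and that $S$ is a plane curve of class $C^2$. Outside a set of arclength zero, every point $x\in S$ of nonzero curvature has the following properties.
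\begin{enumerate}
\item[\rm(i)] If $\chi\in\cS(\bR^2)$, $\int\chi=1$ and $\chi_\eps=\eps^{-2}\chi(\cdot/\eps)$, then $\widehat f*\chi_\eps(x)\to\cR f(x)$ as $\eps\to0$.
\item[\rm(ii)] The mean of $|\widehat f-\cR f(x)|$ over the disk with center $x$ and radius $\eps$ tends to $0$ with $\eps$. That is, $x$ is a Lebesgue point of $\widehat f$, with value $\cR f(x)$.
\end{enumerate}
\end{theorem}

Part (i), and part (ii) for $p<\frac87$, were deduced in \cite{MRW} from two-parameter maximal inequalities, which we also recover (Corollary \ref{curve}). Part (ii) was extended to $p<\frac43$ by Ramos \cite{R1} for the circle and by Fraccaroli \cite{Fr} for all convex curves.

Earlier proofs are of two kinds. In \cite{MRW} the supremum is linearized and the Carleson--Sj\"olin argument is reworked for the adjoint of the resulting operator. Ramos \cite{R1,R2} shortened this route, reducing its main lemma by a second duality argument to a maximal theorem for Lebesgue measure. The other approach, begun by Vitturi \cite{V}, starts from \eqref{restriction} itself. Kova\v c \cite{K}, and Bulj and Kova\v c \cite{BK} for several parameters, express $\widehat f*\chi_\eps$ as a superposition of truncated Fourier integrals and apply a Christ--Kiselev maximal theorem. This controls only signed averages. Part (ii) then needs a separate argument, in which $f$ is replaced by its autocorrelation and the range shrinks to $p<\frac87$.

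We also start from \eqref{restriction}, but we estimate the averages of $|\widehat f\,|$ directly, so that one inequality gives both parts. Lemma \ref{pointwise} bounds the strong maximal function of $\widehat f$, at \emph{every} point $x$, in terms of the Fourier transforms of certain fixed pieces of $f$ at the \emph{same} point $x$. It then remains to apply \eqref{restriction} to each piece and sum a geometric series. The passage from \eqref{restriction} to the maximal inequality involves no linearization, duality or auxiliary maximal theorem.

The lemma combines two known devices, both proved below in a few lines. One is Gallagher's use of Plancherel's formula to bound local mean squares of exponential sums \cite[Lemma 1]{G}. The other is Christ and Kiselev's bisection into pieces of equal mass \cite{CK}; for its use in variational estimates see \cite[Appendix B]{OSTTW}, \cite{O}, \cite{K} and \cite{D}. Our contribution is their combination. Since the geometry of the curve plays no part in it, we work in $\bR^n$. This also answers Problems 2 and 3 of \cite{BK}, which to our knowledge were open.

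\section{The strong maximal function of $\widehat f$}\label{sec-maximal}

By a \emph{box} we mean a product of $n$ intervals, possibly unbounded. For $f\in L^p(\bR^n)$, $1\le p\le2$, we have $\widehat f\in L^{p'}\subset L^2_{\rm loc}$, and we set
$$
\cM f(x)=\sup_R\Big(\frac1{|R|}\int_R\big|\widehat f(x+u)\big|^2\,du\Big)^{\frac12}\ ,\qquad x\in\bR^n\ ,
$$
where $R$ ranges over the boxes $\prod_i[-\eps_i,\eps_i]$ with $0<\eps_i<\infty$. Each average is continuous in $x$, so $\cM f$ is lower semicontinuous and hence Borel measurable.

\begin{theorem}\label{maximal}
Suppose that $\mu$ satisfies \eqref{restriction} and that $1\le p<r$, where $r=\min\{2,q\}$. Then
\begin{equation}\label{main}
\|\cM f\|_{L^q(\mu)}\le C_n\big(1-2^{\frac1r-\frac1p}\big)^{-n}A\,\|f\|_p\ ,\qquad f\in L^p(\bR^n)\ .
\end{equation}
\end{theorem}

\begin{proof}
Fatou's lemma allows two reductions. First, \eqref{restriction} holds on all of $L^1\cap L^p$, by approximation with Schwartz functions in both norms. Second, it is enough to prove \eqref{main} for nonzero $f\in L^1\cap L^p$. Indeed, if $f_k\to f$ in $L^p$, then $\widehat{f_k}\to\widehat f$ in $L^2_{\rm loc}$, so that $\cM f\le\liminf\cM f_k$ everywhere.

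Write $f_E=f\one_E$ and call $\int_E|f|^p$ the \emph{mass} of $E$. By continuity, a box of positive mass can be cut by a hyperplane $\xi_i=c$ into two boxes of equal mass. Fix one such cut for each box and each $i$. Given a multi-index $j=(j_1,\dots,j_n)$ of nonnegative integers, start from $\bR^n$ and halve all pieces $j_1$ times in the first variable, then $j_2$ times in the second, and so on. This gives a partition $\cD_j$ of $\bR^n$ into $2^{|j|}$ boxes, where $|j|=j_1+\dots+j_n$, with
\begin{equation}\label{mass}
\|f_D\|_p=2^{-|j|/p}\|f\|_p\ ,\qquad D\in\cD_j\ .
\end{equation}

\begin{lemma}\label{pointwise}
For every $x\in\bR^n$,
$$
\cM f(x)\le C_n\sum_j\Big(\sum_{D\in\cD_j}\big|\widehat{f_D}(x)\big|^2\Big)^{\frac12}\ .
$$
\end{lemma}

\begin{proof}
Every box $B=J_1\times\dots\times J_n$ is, up to mass zero, a disjoint union of boxes $D\subset B$, at most $2^n$ of which are taken from each $\cD_j$. To see this, halve $\bR^n$ repeatedly in the first variable, and set a piece aside as soon as it lies in the slab $\{\xi_1\in J_1\}$. At each stage at most two pieces meet both the slab and its complement, and each of these has at most one half contained in the slab. So at most two pieces are set aside in each round, and the mass of the uncovered part of the slab tends to $0$. Now do the same inside each piece set aside, with the second variable and $J_2$, and continue up to the $n$-th variable.

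Since $f$ is integrable and vanishes a.e.\ on sets of mass zero, $\widehat{f_B}(x)$ is the sum of the corresponding terms $\widehat{f_D}(x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{box}
\big|\widehat{f_B}(x)\big|\le2^{\frac n2}\sum_j\Big(\sum_{D\in\cD_j,\ D\subset B}\big|\widehat{f_D}(x)\big|^2\Big)^{\frac12}\ .
\end{equation}

Given $R=\prod_i[-\eps_i,\eps_i]$, let $Q=\prod_i[-1/\eps_i,1/\eps_i]$. Then $|R||Q|=4^n$, and $\widehat{\one_Q}\ge(\sin1)^n|Q|$ on $R$. The function $a\mapsto\widehat{f_{a+Q}}(x)$ is the convolution of $f(\xi)e^{-ix\cdot\xi}$ with $\one_Q$, so its Fourier transform is $u\mapsto\widehat f(x+u)\widehat{\one_Q}(u)$. Plancherel's formula gives
\begin{equation}\label{gallagher}
\frac1{|R|}\int_R\big|\widehat f(x+u)\big|^2\,du\le\frac{C_n}{|Q|}\int_{\bR^n}\big|\widehat{f_{a+Q}}(x)\big|^2\,da\ .
\end{equation}
Insert \eqref{box} with $B=a+Q$. By the triangle inequality in $L^2(da)$, the square root of the right-hand side of \eqref{gallagher} is at most
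$$
C_n\sum_j\Big(\sum_{D\in\cD_j}\frac{|\{a:D\subset a+Q\}|}{|Q|}\,\big|\widehat{f_D}(x)\big|^2\Big)^{\frac12}\ .
$$
Each fraction is at most $1$, because $\{a:D\subset a+Q\}=\bigcap_{\xi\in D}(\xi-Q)$ and $D$ is nonempty. Taking the supremum over $R$ proves the lemma.
\end{proof}

To finish the proof of Theorem \ref{maximal}, we use $r\le2$ and the triangle inequality in $L^{q/r}(\mu)$, followed by \eqref{restriction} and \eqref{mass}:
$$
\Big\|\Big(\sum_{D\in\cD_j}|\widehat{f_D}|^2\Big)^{\frac12}\Big\|_{L^q(\mu)}
\le\Big(\sum_{D\in\cD_j}\|\widehat{f_D}\|_{L^q(\mu)}^r\Big)^{\frac1r}
\le2^{|j|(\frac1r-\frac1p)}A\,\|f\|_p\ .
$$
Since $p<r$, summing over $j$ gives \eqref{main}.
\end{proof}

Smooth averages are dominated by $\cM$ in the usual way. For $\eps\in(0,\infty)^n$ and a function $\chi$ on $\bR^n$, put
$$
\chi_\eps(u)=(\eps_1\cdots\eps_n)^{-1}\chi(u_1/\eps_1,\dots,u_n/\eps_n)\ .
$$
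Let $w(u)=(1+|u|)^{-n-1}$. With $R_k=[-2^k,2^k]^n$, we have $w\le C_n\sum_{k\ge0}2^{-k}|R_k|^{-1}\one_{R_k}$. Dilating and applying the Cauchy--Schwarz inequality on each box, we get
\begin{equation}\label{tails}
|\widehat f\,|*w_\eps(x)\le C_n\,\cM f(x)\qquad\text{for all }\eps\text{ and }x\ .
\end{equation}

The following statement contains both maximal inequalities of \cite{MRW}, namely Theorem 2.1 and Corollary 2.3 there.

\begin{corollary}\label{curve}
Let $\mu$ be the affine arclength measure on the graph of a convex $C^2$ function, let $\chi\in\cS(\bR^2)$ and let $1\le p<\frac43$. Then, for $q=p'/3$ and $f\in L^p(\bR^2)$,
$$
\Big\|\sup_{\eps_1,\eps_2>0}|\widehat f*\chi_\eps|\Big\|_{L^q(\mu)}
+\Big\|\sup_R\frac1{|R|}\int_R\big|\widehat f(\cdot+u)\big|\,du\Big\|_{L^q(\mu)}\le C_{p,\chi}\|f\|_p\ .
$$
If $\mu$ is finite, the same holds whenever $p'\ge3q$, with a constant depending also on $q$ and $\mu(\bR^2)$.
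\end{corollary}

\begin{proof}
Since $|\chi|\le C_\chi w$, both suprema are bounded by a multiple of $\cM f$. For $q=p'/3$ we have $p<\frac43<\min\{2,q\}$, so Sj\"olin's theorem allows us to apply Theorem \ref{maximal}. Smaller values of $q$ follow by H\"older's inequality.
\end{proof}

Up to the value of $A$, inequality \eqref{restriction} is preserved by invertible linear maps and by finite sums of measures. The same bounds therefore hold for finite unions of convex arcs, and for boxes and dilations taken in any fixed coordinate system.

\section{Lebesgue points of $\widehat f$}\label{sec-differentiation}

The customary density argument now gives both parts of Theorem \ref{lebesgue} at once. Below, $\eps\to0$ means that $\max_i\eps_i\to0$.

\begin{corollary}\label{points}
Under the hypotheses of Theorem \ref{maximal}, let $f\in L^p(\bR^n)$. Then, for $\mu$-almost every $x$,
\begin{equation}\label{limit}
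\lim_{\eps\to0}\int\big|\widehat f(x-u)-\cR f(x)\big|\,w_\eps(u)\,du=0\ .
\end{equation}
\end{corollary}

\begin{proof}
Choose $g_k\in\cS(\bR^n)$ with $\|f-g_k\|_p\le2^{-k}$. Since $\widehat{g_k}$ is bounded and continuous, \eqref{limit} holds for $g_k$. By \eqref{tails}, the upper limit of the integral in \eqref{limit} is therefore at most
$$
C_n\big(\cM(f-g_k)(x)+|\cR(f-g_k)(x)|\big)
$$
for every $k$ and $\mu$-almost every $x$. By Theorem \ref{maximal} and \eqref{restriction}, these functions have summable $L^q(\mu)$-norms, so they tend to $0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
The points of nonzero curvature are covered by countably many compact arcs, each of which becomes, after a rotation, the graph of a function $\ph$ with $\ph''>0$. On such an arc, arclength and affine arclength are comparable, and Corollary \ref{points} applies with $q=p'/3$. Take $\eps_1=\eps_2$ in \eqref{limit}. Part (i) follows because $|\chi|\le C_\chi w$ and $\int\chi=1$. Part (ii) follows because the indicator function of the unit disk is at most $8w$.
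\end{proof}

In any dimension, \eqref{limit} gives in the same way the Lebesgue point property for balls and for ellipsoids with axes in the coordinate directions. Problems 2 and 3 of \cite{BK} ask whether such convergence follows from \eqref{restriction} when $1<p<q<\infty$. Our further condition $p<2$ is no loss. If $2\le p<q$, testing \eqref{restriction} on bump functions shows that balls of radius $\delta$ have measure $O(\delta^{nq/p'})=o(\delta^n)$, uniformly in the center, and so $\mu=0$. As an example, Theorem \ref{maximal} and Corollary \ref{points} apply to the unit sphere of $\bR^n$ throughout the Stein--Tomas range $q=2$, $1\le p\le\frac{2(n+1)}{n+3}$, where \eqref{restriction} holds for surface measure (see \cite{T} and \cite[Ch.~IX]{St}).\footnote{Section 4.3 of the arXiv text of \cite{R2} asserts an obstruction to such strong maximal estimates on spheres for $n\ge4$. It takes $\widehat f$ to be the indicator function of a tube of radius $t$ about the last coordinate axis, and uses a lower bound of order $t$ for its strong maximal function on a fixed set of positive surface measure. However, a box centered at $x$ that meets the tube has $i$-th side at least $2(|x_i|-t)$ for each $i<n$. The maximal function is thus $O(t^{n-1})$ at every point off the coordinate hyperplanes, and the example does not conflict with Theorem \ref{maximal}.}

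\end{document}
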